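\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MAl}{\mathsf{MA}_{\sigma\text{-}\mathrm{linked}}}

\begin{document}

\title[Extending operators from $c_0(\kappa)$ into $\ell_\infty/c_0$]
{A short proof of the independence of some automorphic and injective
properties of $\ell_\infty/c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider and Rojek proved that {\sf ZFC}, with the continuum as large as one
wishes, does not decide whether the following hold for all (for some)
$\omega<\kappa<2^\omega$:
\begin{enumerate}
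\item operators from $c_0(\kappa)$ into $\ell_\infty/c_0$ extend to all superspaces;
\item isomorphisms between copies of $c_0(\kappa)$ in $\ell_\infty/c_0$ extend
to automorphisms.
\end{enumerate}
We give a short proof of this theorem.

For the positive half, Martin's axiom for $\sigma$-linked orders is used only to
extend operators, one matrix row at a time. Automorphisms are then obtained as
products of three shears. The theorem of Bourgain and Tzafriri is not needed.

For the negative half we show directly that no operator on $\ell_\infty/c_0$
carries a family of branches of the binary tree to a maximal almost disjoint
family. Hence (1) and (2) fail in {\sf ZFC} whenever
$\mathfrak a\leq\kappa\leq2^\omega$. This also answers four questions of
Koszmider and Rojek.
\end{abstract}

\maketitle

\section{Introduction}

Notation is collected in Section 2. We are concerned with three ways in which
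maps defined on copies of a given Banach space may be extendable.

\begin{definition}[see \cite{book, KR}]\label{def-main}
Let $E$ and $Y$ be Banach spaces. The space $E$ is
\begin{itemize}
\item universally $Y$-injective if each operator from a copy of $Y$ into $E$
extends to each Banach space containing that copy;
\item $Y$-extensible if each operator into $E$ from a copy of $Y$ lying in $E$
extends to an operator on $E$;
\item $Y$-automorphic if each isomorphism between two copies of $Y$ in $E$ with
equal codimensions extends to an automorphism of $E$.
\end{itemize}
\end{definition}

For separable $Y$ the space $\ell_\infty/c_0$ has all three properties
\cite{book}. Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno asked
in Section 6.4.3 of \cite{book} how much of this survives at uncountable
densities. For $Y=c_0(\kappa)$ the answer was found by Koszmider and Rojek.

\begin{theorem}[\cite{KR}]\label{main}
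Each of the following is consistent with {\sf ZFC} and an arbitrarily large
continuum.
\begin{enumerate}
\item[(a)] For every $\omega<\kappa<2^\omega$ the space $\ell_\infty/c_0$ is
neither universally $c_0(\kappa)$-injective nor $c_0(\kappa)$-automorphic.
\item[(b)] For every $\omega<\kappa<2^\omega$ the space $\ell_\infty/c_0$ is
universally $c_0(\kappa)$-injective, and all isomorphisms between copies of
$c_0(\kappa)$ in it extend to automorphisms.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{KR}, the result splits into
three theorems. The first strengthens Theorem 1.2 of \cite{KR}, which covers the
case $\kappa=\mathfrak a=\omega_1$.

\begin{theorem}\label{main-a}
If $\mathfrak a\leq\kappa\leq2^\omega$, then some isometry between two copies of
$c_0(\kappa)$ in $\ell_\infty/c_0$, both of codimension $2^\omega$, has no
extension to an operator on $\ell_\infty/c_0$. Thus $\ell_\infty/c_0$ has none of
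the properties of Definition \ref{def-main} for $Y=c_0(\kappa)$.
\end{theorem}

\begin{proof}
Proposition \ref{noextension}, applied to a family of size $\mathfrak a$, gives
isometric copies $X,Y\subseteq\ell_\infty/c_0$ of $c_0(\mathfrak a)$ and an
isometry $U$ of $X$ onto $Y$ with no extension to an operator on
$\ell_\infty/c_0$. Take an isometric copy $Z\subseteq\ell_\infty/c_0$ of
$c_0(\kappa)$, and identify $\ell_\infty/c_0$ with the $\ell_\infty$-sum of three
copies of itself. The subspaces $X\oplus Z\oplus\{0\}$ and $Y\oplus Z\oplus\{0\}$
are isometric to $c_0(\kappa)$ and have codimension $2^\omega$. If the isometry
$(x,z,0)\mapsto(Ux,z,0)$ extended to an operator $S$, then the first coordinate
of $S(\,\cdot\,,0,0)$ would extend $U$.
\end{proof}

Adding any number of Cohen reals to a model of {\sf CH} leaves
$\mathfrak a=\omega_1$ (\cite[Chapter VIII, \S2]{kunen}), so Theorem
\ref{main}~(a) follows. The cases $\kappa=2^\omega$ and $\kappa=\mathfrak a$ show
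that statements (3)--(6) in Questions 6.1 of \cite{KR} are theorems of {\sf ZFC}.

The next two results are Theorems 1.3 and 1.4 of \cite{KR}. Together they give
Theorem \ref{main}~(b).

\begin{theorem}\label{main-ma}
If $\kappa$ is infinite and $\MAl(\kappa)$ holds, then $\ell_\infty/c_0$ is
$c_0(\kappa)$-extensible, and all isomorphisms between copies of $c_0(\kappa)$ in
it extend to automorphisms.
\end{theorem}

\begin{proof}
The hypothesis implies $\kappa<2^\omega$. Combine Propositions \ref{extensible}
and \ref{shears}.
\end{proof}

\begin{theorem}\label{main-inj}
The following is consistent with an arbitrarily large continuum. For every
infinite $\kappa<2^\omega$, $\MAl(\kappa)$ holds, $\ell_\infty/c_0$ is
universally $c_0(\kappa)$-injective, and each copy of $c_0(\kappa)$ in
$\ell_\infty/c_0$ lies in a subspace isomorphic to $\ell_\infty(\kappa)$.
\end{theorem}

\begin{proof}
This deduction is the one made in \cite{KR}. Baumgartner, Frankiewicz and
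Zbierski \cite{bfz} proved it consistent, with an arbitrarily large continuum,
that $\MAl(\kappa)$ holds for all $\kappa<2^\omega$ and that every Boolean algebra
of size at most $2^\omega$ embeds in $\wp(\N)/Fin$. Work in such a model and let
$\omega\leq\kappa<2^\omega$. Since $2^\kappa=2^\omega$, the algebra $\wp(\kappa)$
embeds in $\wp(\N)/Fin$, and this induces an isometric embedding
$J:\ell_\infty(\kappa)\to\ell_\infty/c_0$.

Let $V:Y\to c_0(\kappa)$ be an isomorphism, $Z$ a superspace of $Y$, and
$T:Y\to\ell_\infty/c_0$ an operator. The Hahn--Banach theorem, applied in each
coordinate, extends $V$ to an operator $H:Z\to\ell_\infty(\kappa)$. By Theorem
\ref{main-ma} some operator $S$ on $\ell_\infty/c_0$ satisfies $SJV=T$. Then $SJH$
extends $T$.

If $X\subseteq\ell_\infty/c_0$ is a copy of $c_0(\kappa)$, Theorem \ref{main-ma}
gives an automorphism $U$ mapping $J[c_0(\kappa)]$ onto $X$, and so
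$X\subseteq UJ[\ell_\infty(\kappa)]$.
\end{proof}

After the preliminaries of Section 2, we prove Proposition \ref{noextension} in
Section 3. The idea that a maximal almost disjoint family is an obstruction,
because it allows one to raise the values of an operator by $1$, belongs to
\cite{KR}. There it is applied to operators on the space $\ell_\infty^c(\kappa)$
of bounded countably supported functions. This requires Rosenthal's
disjointification lemma and a theorem on operators on $\ell_\infty$ vanishing on
$c_0$, and then an embedding of $\ell_\infty^c(\omega_1)$ in $\ell_\infty/c_0$,
built from a coherent sequence of injections. We use the branches of the binary
tree instead, so that no embedding has to be constructed. The two analytic tools
are replaced by the counting argument of Whitley \cite{whitley}.

Section 4 contains the two propositions behind Theorem \ref{main-ma}. The partial
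order of \cite{KR} approximates an automorphism by invertible finite blocks. The
blocks and their inverses are kept uniformly bounded by means of a theorem of
Bourgain and Tzafriri on complements of subspaces of $\ell_p^n$. We ask for no
invertibility, so the rows can be chosen separately, each by separating a point
from a convex set. From \cite{KR} we keep the idea of amalgamating two conditions
at the cost of a factor $2$. Martin's axiom had earlier been used to produce
bounded sequences of measures, through rational approximations, by Marciszewski
and Plebanek \cite{MP}. Invertibility is recovered afterwards, in {\sf ZFC}, by
the classical method of Lindenstrauss and Rosenthal \cite{LR} (see also
\cite{book}), which we write in the form of Klee's trick \cite{klee}.

Section 5 lists two questions. The characterization of $\mathfrak b=\omega_1$ by
isometric embeddings in Theorem 1.5 of \cite{KR} is a separate result, which we
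neither use nor reprove.

\section{Preliminaries}

\subsection{Terminology and notation}

Banach spaces are real, operators are linear and bounded, and a copy is an
isomorphic copy. The codimension of $X$ in $E$ is the density of $E/X$. For
$\mu\in\ell_1$ and $f\in\ell_\infty$ we write
$\langle\mu,f\rangle=\sum_k\mu(k)f(k)$.

An almost disjoint family is an infinite family of infinite subsets of $\N$ with
finite pairwise intersections. The least size of a maximal one is $\mathfrak a$.

A partial order is $\sigma$-linked if it is a countable union of sets of pairwise
compatible elements. $\MAl(\kappa)$ says that in such an order any $\kappa$ dense
sets are met by a single filter. For infinite $\kappa$ it implies
$2^\kappa=2^\omega$, and so $\kappa<2^\omega$ (see \cite[Chapter II, \S2]{kunen};
the order used there is $\sigma$-centered).

\subsection{The space $\ell_\infty/c_0$}

Let $\pi:\ell_\infty\to\ell_\infty/c_0$ denote the quotient map, so that
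$\|\pi(f)\|=\limsup_n|f(n)|$. We identify $\ell_\infty/c_0$ with $C(\N^*)$, where
$\N^*$ is the compact space of free ultrafilters on $\N$, by
$\pi(f)(p)=\lim_pf$. For $A\subseteq\N$ the set $[A]=\{p\in\N^*:A\in p\}$ is
clopen, it is nonempty exactly when $A$ is infinite, and $\pi(1_A)=1_{[A]}$.

If $\{A_\xi:\xi<\kappa\}$ is almost disjoint, then the sets $[A_\xi]$ are pairwise
disjoint, so $1_{\{\xi\}}\mapsto1_{[A_\xi]}$ defines an isometric embedding of
$c_0(\kappa)$. A partition of $\N$ into $k$ infinite sets identifies
$\ell_\infty/c_0$ with the $\ell_\infty$-sum of $k$ copies of itself.

\subsection{Two standard facts on almost disjoint families}

\begin{lemma}[cf. Lemma 4.2 of \cite{KR}]\label{mad}
If $C\subseteq\N$ has infinite intersection with infinitely many members of a
maximal almost disjoint family, then it does so with uncountably many.
\end{lemma}

\begin{proof}
Otherwise list these members without repetition as $A_0,A_1,\dots$ and pick
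$k_n\in(C\cap A_n)\setminus\bigcup_{i<n}A_i$. The infinite set $\{k_n:n\in\N\}$
has finite intersection with every member of the family, contrary to maximality.
\end{proof}

\begin{lemma}[cf. \cite{whitley}]\label{whitley}
Let $\nu_n:\wp(\N)\to\R$, for $n\in\N$, be bounded finitely additive functions
vanishing on finite sets. Then some infinite $M\subseteq\N$ satisfies
$\nu_n(M)=0$ for all $n$.
\end{lemma}

\begin{proof}
Fix an uncountable almost disjoint family. For distinct members $M_1,\dots,M_k$
we have $\nu_n(\bigcup_iM_i)=\sum_i\nu_n(M_i)$. As $\nu_n$ is bounded, for each
$\varepsilon>0$ only finitely many members have $\nu_n(M)>\varepsilon$ and only
finitely many have $\nu_n(M)<-\varepsilon$. So all but countably many members are
as required.
\end{proof}

\section{An obstruction to extending operators on $\ell_\infty/c_0$}

Identify $\N$ with the set of finite binary sequences. The branches
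\[
B_x=\{x|k:k\in\N\},\qquad x\in\{0,1\}^\N,
\]
form an almost disjoint family of size $2^\omega$. Call $W\subseteq\N$
\emph{thin} if $W\cap B_x$ is finite for all but countably many $x$. Subsets and
finite unions of thin sets are thin. Moreover,
\begin{equation}\label{thin}
\text{if $x_n\to x$ in $\{0,1\}^\N$, then $\textstyle\bigcup_nB_{x_n}$ is thin.}
\end{equation}
Indeed, a point $y$ outside the countable closed set $\{x,x_0,x_1,\dots\}$ has an
initial segment shared by no $x_n$, and so $B_y\cap\bigcup_nB_{x_n}$ is finite.

\begin{proposition}\label{noextension}
Let $\{A_x:x\in\Gamma\}$ be a maximal almost disjoint family, indexed without
repetition by a set $\Gamma\subseteq\{0,1\}^\N$. No operator $S$ on $C(\N^*)$
satisfies $S(1_{[B_x]})=1_{[A_x]}$ for all $x\in\Gamma$.
\end{proposition}

\begin{proof}
Suppose that $S$ does, and write $h_W=S(1_{[W]})$ for $W\subseteq\N$. Call
$t\in\R$ \emph{attainable} if there is a thin $W$ such that, for infinitely many
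$x\in\Gamma$, the function $h_W$ exceeds $t$ somewhere on $[A_x]$. The empty set
shows that $-1$ is attainable, and every attainable number is less than $\|S\|$.
We reach a contradiction by showing that if $t$ is attainable, then so is
$t+1/2$.

Let $W$ be a witness for $t$. Write $h_W=\pi(f)$ and put $C=\{k:f(k)>t\}$. Then
$h_W\geq t$ on $[C]$, and $[C]$ contains every point at which $h_W>t$. So
$C\cap A_x$ is infinite for infinitely many $x$, and by Lemma \ref{mad} for
uncountably many. Since $W$ is thin, we can choose distinct $x_n\in\Gamma$ with
$C\cap A_{x_n}$ infinite and $W\cap B_{x_n}$ finite. Passing to a subsequence, we
may assume that $(x_n)$ converges. Pick $p_n\in[C\cap A_{x_n}]$.

The sets $F_n=B_{x_n}\setminus(W\cup\bigcup_{i<n}B_{x_i})$ are disjoint from each
other and from $W$, and $[F_n]=[B_{x_n}]$. For $M\subseteq\N$ put
\[
F(M)=\bigcup_{m\in M}F_m,\qquad \nu_n(M)=h_{F(M)}(p_n)-1_M(n).
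\]
Each $\nu_n$ is finitely additive and bounded by $\|S\|+1$. It vanishes on finite
sets, because $h_{F_m}(p_n)=1_{[A_{x_m}]}(p_n)=1_{\{m\}}(n)$. Let $M$ be the
infinite set given by Lemma \ref{whitley}. By \eqref{thin} the set
$W'=W\cup F(M)$ is thin, and for all $n\in M$
\[
h_{W'}(p_n)=h_W(p_n)+h_{F(M)}(p_n)\geq t+1.
\]
So $W'$ is a witness for $t+1/2$.
\end{proof}

\section{Extending operators and isomorphisms under $\MAl(\kappa)$}

\begin{proposition}\label{extensible}
If $\kappa$ is infinite and $\MAl(\kappa)$ holds, then $\ell_\infty/c_0$ is
$c_0(\kappa)$-extensible.
\end{proposition}

\begin{proof}
Let $V$ be an isomorphism of $c_0(\kappa)$ onto $X\subseteq\ell_\infty/c_0$ and let
$T:X\to\ell_\infty/c_0$ be an operator. Rescaling $V$ and then $T$, we may assume
that $\|V^{-1}\|\leq1$ and $\|TV\|<1$. For $\xi<\kappa$ choose
$f_\xi,g_\xi\in\ell_\infty$ with
\[
\pi(f_\xi)=V(1_{\{\xi\}}),\qquad\pi(g_\xi)=T(\pi(f_\xi)),\qquad\|g_\xi\|\leq1.
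\]
Let $D_n$ be the countable set of all finitely supported $\mu\in\ell_1$ with
rational coordinates such that $\|\mu\|_1\leq2$ and $\mu(k)=0$ for $k<n$. For a
finite $a\subseteq\kappa$ put
\[
D_n(a)=\{\mu\in D_n:|\langle\mu,f_\xi\rangle-g_\xi(n)|<2^{-n}
\text{ for all }\xi\in a\},\qquad
w_n(a)=\sum_{\xi\in a}|g_\xi(n)|.
\]
We need two observations.
\begin{enumerate}
\item[(i)] $w_n(a)\leq1$ for all sufficiently large $n$.
\item[(ii)] If $w_n(a)\leq2$, then $D_n(a)\neq\emptyset$.
\end{enumerate}
For (i), note that $\limsup_n|\sum_{\xi\in a}\pm g_\xi(n)|\leq\|TV\|<1$ for each of
the finitely many choices of signs. For (ii), let $K$ be the closure in $\R^a$ of
$\{(\langle\mu,f_\xi\rangle)_{\xi\in a}:\mu\in D_n\}$, which is a convex set. Since
$\pm2\cdot1_{\{k\}}\in D_n$ for $k\geq n$ and $\|V^{-1}\|\leq1$, every $t\in\R^a$
satisfies
\[
\sup_{v\in K}\sum_{\xi\in a}t_\xi v_\xi
\geq2\sup_{k\geq n}\Big|\sum_{\xi\in a}t_\xi f_\xi(k)\Big|
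\geq2\|t\|_\infty\geq\sum_{\xi\in a}t_\xi g_\xi(n).
\]
Thus no functional strictly separates $(g_\xi(n))_{\xi\in a}$ from $K$. So this
point belongs to $K$, which gives (ii).

Let $\PP$ consist of the pairs $(s,a)$, where $s$ is a finite sequence with
$s(n)\in D_n$ for $n<|s|$, and $a\subseteq\kappa$ is a finite set with
$w_n(a)\leq1$ for all $n\geq|s|$. Declare $(s',a')\leq(s,a)$ if
\[
s'\supseteq s,\qquad a'\supseteq a,\qquad
s'(n)\in D_n(a)\ \text{ for }|s|\leq n<|s'|.
\]
This is a partial order, as $D_n(a')\subseteq D_n(a)$ when $a'\supseteq a$.

Consider two conditions $(s,a)$ and $(s,b)$. For all $n\geq|s|$ we have
$w_n(a\cup b)\leq2$, so by (ii) we can prolong $s$ to a sequence $s'$ of any
desired length, taking the new terms $s'(n)$ from $D_n(a\cup b)$. By (i), the pair
$(s',a\cup b)$ is a condition once $s'$ is long enough, and it extends both
$(s,a)$ and $(s,b)$. There are only countably many $s$, so $\PP$ is
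$\sigma$-linked. Since $\|g_\xi\|\leq1$, we may always take $b=\{\xi\}$ here.
Hence the sets
\[
\{(s,a)\in\PP:\xi\in a,\ |s|\geq m\},\qquad\xi<\kappa,\ m\in\N,
\]
are dense.

Let $\mathbb G$ be a filter meeting all of them. The first coordinates of its
elements are initial segments of one sequence $(\mu_n)_{n\in\N}$ with
$\mu_n\in D_n$. The formula
\[
R(f)=(\langle\mu_n,f\rangle)_{n\in\N}
\]
defines an operator on $\ell_\infty$ with $|R(f)(n)|\leq2\sup_{k\geq n}|f(k)|$. So
$R[c_0]\subseteq c_0$, and $R$ induces an operator $S$ on $\ell_\infty/c_0$.

Given $\xi<\kappa$, take $(s,a)\in\mathbb G$ with $\xi\in a$. This condition has
arbitrarily long extensions in $\mathbb G$, so $\mu_n\in D_n(a)$ for all
$n\geq|s|$. Therefore $R(f_\xi)-g_\xi\in c_0$, that is,
$S(\pi(f_\xi))=T(\pi(f_\xi))$. The vectors $\pi(f_\xi)$ span a dense subspace of
$X$, so $S$ extends $T$.
\end{proof}

The passage to automorphisms needs no additional axiom.

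\begin{proposition}\label{shears}
Let $U:X\to Y$ be an isomorphism between closed subspaces of $\ell_\infty/c_0$ of
density less than $2^\omega$. If $\ell_\infty/c_0$ is $X$-extensible, then $U$
extends to an automorphism of $\ell_\infty/c_0$.
\end{proposition}

\begin{proof}
Write $E=\ell_\infty/c_0=C(\N^*)$. Take a dense subset of $X\cup Y$ of size less
than $2^\omega$, and for each of its elements $z$ choose a point of $\N^*$ at which
$|z|$ attains its maximum. As there is an almost disjoint family of size
$2^\omega$, some infinite and coinfinite $A\subseteq\N$ is such that $[A]$ contains
none of these points. The partition of $\N$ into $\N\setminus A$ and $A$ gives an
isometry $z\mapsto(z',z'')$ of $E$ onto $E\oplus_\infty E$. We have $\|z'\|=\|z\|$
on the dense subset, and hence on all of $X\cup Y$.

Consequently $x\mapsto x'$, $x\mapsto x$ and $x\mapsto(Ux)'$ are isomorphic
embeddings of $X$ in $E$. By $X$-extensibility there are operators $S_1,S_2,S_3$
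on $E$ such that for $x\in X$
\[
S_1(x')=x-x'',\qquad S_2(x)=(Ux)'-x',\qquad S_3((Ux)')=(Ux)''-x.
\]
The three shears
\[
(u,v)\mapsto(u,v+S_1u),\qquad(u,v)\mapsto(u+S_2v,v),\qquad(u,v)\mapsto(u,v+S_3u)
\]
are automorphisms of $E\oplus_\infty E$, whose inverses are obtained by replacing
$S_i$ with $-S_i$. Applied in this order, they act on $x\in X$ by
\[
(x',x'')\longmapsto(x',x)\longmapsto((Ux)',x)\longmapsto((Ux)',(Ux)'').
\]
So their composition extends $U$.
\end{proof}

Like the automorphism constructed in \cite{KR}, the one obtained here for Theorem
\ref{main-ma} lifts to an automorphism of $\ell_\infty$ mapping $c_0$ onto $c_0$.
Indeed, the proof of Proposition \ref{extensible} gives each $S_i$ together with a
lifting $R_i$ such that $R_i[c_0]\subseteq c_0$, and one can form the same three
shears of $\ell_\infty\oplus_\infty\ell_\infty$ from the $R_i$.

\section{Questions}

By Theorems \ref{main-a} and \ref{main-ma}, the least $\kappa$ for which
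$\ell_\infty/c_0$ is not $c_0(\kappa)$-extensible is at most $\mathfrak a$, and at
least the first cardinal at which $\MAl$ fails.

\begin{question}
Is this cardinal one of the known cardinal invariants of the continuum?
\end{question}

Apart from $\MAl(\kappa)$, the proof of Theorem \ref{main-inj} needs only an
isomorphic embedding of $\ell_\infty(\kappa)$ in $\ell_\infty/c_0$. We do not know
whether the special model of \cite{bfz} is needed for that.

\begin{question}
Does $\mathsf{MA}(\omega_1)$ imply that $\ell_\infty/c_0$ contains a copy of
$\ell_\infty(\omega_1)$?
\end{question}

\end{document}
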